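\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ce}{\mathsf{CE}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\mypar}[1]{\bigskip\noindent\textbf{#1.}}

\begin{document}

\title{Causal Erasure Channels: A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal erasure channel reads an $n$-bit codeword from left to right and may
erase up to $pn$ of its bits, without knowing the bits still to come. Bassily
and Smith showed that its capacity lies between an explicit function $R_L(p)$
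and $(1-2p)^+$. Chen, Jaggi and Langberg later showed that the upper bound is
tight.

We give short, self-contained proofs of these results.
\begin{itemize}
\item The upper bound follows from Markov's inequality, applied to two
codewords that are independent given a common prefix.
\item The matching lower bound follows from one exponential moment, applied to
a single chunk of the codeword. It needs no list-decoding lemma and no distance
property of codeword suffixes.
\end{itemize}
\end{abstract}

\section{Introduction}

The cost of correcting erasures depends on what the channel knows when it
places them. If a fraction $p$ of the bits is erased at random, the best rate is
$1-p$. If an adversary reads the whole codeword first, finding the best rate is
the open problem of rate versus distance for binary codes. Bassily and
Smith~\cite{BS} introduced a model between the two, in which the adversary must
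keep or erase each bit before it sees the next. The encoder may toss private
coins, but it shares none with the decoder.

Let $C_p$ be the capacity in this model, and write $x^+=\max(x,0)$. The two
theorems of~\cite{BS} state that $R_L(p)\le C_p\le(1-2p)^+$, where
\begin{equation}\label{eq:RL}
R_L(p)=\begin{cases}
1-p/\log(4/3), & 0\le p\le p_1,\\
r(p), & p_1<p<1/2,\\
0, & 1/2\le p\le 1.
\end{cases}
\end{equation}
Here $p_1=\frac{3\log(4/3)}{2+3\log(4/3)}$, and $r(p)$ is the root in
$[0,\frac{3p-1}{2}]$ of $G_p(x)=(1-x)H\big(\frac{p-x}{1-x}\big)-1+2x$, with $H$
the binary entropy function.

\mypar{Our Results}
We reprove both theorems, the second in the optimal form due to Chen, Jaggi and
Langberg~\cite{CJL15}. Our contribution is the proofs.
\begin{enumerate}
\item $C_p\le(1-2p)^+$ (Theorem~\ref{thm:upper}). Exceeding this rate by a small
$\epsilon$ forces average error $\Omega(\epsilon)$, where the proof
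in~\cite{BS} gives $\epsilon^{O(1/\epsilon)}$.
\item $C_p\ge(1-2p)^+\ge R_L(p)$ (Theorem~\ref{thm:lower}). The error is
exponentially small for every message, even if the channel knows the message.
\end{enumerate}
The only estimate we quote is Hoeffding's bound on the volume of a Hamming ball.

\mypar{Previous Work}
Causal adversaries on binary channels were first studied for bit flips. The
``wait and push'' attack comes from Langberg, Jaggi and Dey~\cite{LJD} and Dey
et al.~\cite{DJLS}. Its analysis for erasures~\cite{BS} (see also~\cite{SRL})
selects prefixes of high conditional entropy, samples about $1/\epsilon$
codewords, proves that their messages have a fair chance of being distinct, and
applies the Plotkin bound to the sample.

The lower bound of~\cite{BS} builds on Haviv and Langberg~\cite{HL}. It
maximizes the size of a ``forbidden ball'', applies two rounds of concentration
bounds, and prunes the code to handle a second type of error.

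The closest work is~\cite{CJL15}, extended in~\cite{CJL16,SRL,ZJLS}. It reaches
rate $1-2p$ by cutting the codeword into chunks and encoding each chunk with
fresh coins. The decoder splits the received word at a point that meets a
``list-decoding condition'' and an ``energy bounding condition''. One argument
shows that every such prefix leaves a short list of messages. A second, more
delicate one shows that for most choices of the coins in all the remaining
chunks, the transmitted suffix is far from every suffix of every other message
on the list. This is the proof against which we measure ours. Li et
al.~\cite{LKJLS} later attained the capacity with polynomial-time codes, and the
monograph~\cite{mono} surveys the area.

\mypar{Techniques}
For the upper bound we keep the attack of~\cite{DJLS,BS} and analyze it without
fixing the prefix. On average over the prefix, the adversary's decoy almost
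never carries the true message, so that event can simply be subtracted. Two
codewords then suffice. The entropy and sampling steps disappear, and all that
remains of Plotkin's argument~\cite{Plotkin} is that two i.i.d.\ bits differ
with probability at most $1/2$.

For the lower bound we keep the code of~\cite{CJL15}, together with its guiding
idea that the rival messages are fixed before later coins are tossed. Two
changes shorten the analysis.
\begin{itemize}
\item We eliminate the rivals with \emph{one} chunk, the last in which
noticeably fewer than half of the bits are erased. The possible suffixes of a
message share chunks, so in a random code they are dependent. The possible
values of one chunk are independent.
\item We never bound the number of rivals in the worst case. It enters only
through its exponential moment, in a single calculation that yields the only
property of the code we need.
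\end{itemize}
Fixing the other messages' strings and counting hits in a forbidden set is an
idea from~\cite{HL,BS}. Selecting a code by an exponential moment is a standard
device for adversarial channels; see Ahlswede~\cite{Ahlswede}.

\section{System Model}\label{sec:model}

We use the model of~\cite{BS}. Logarithms are to base $2$, $[K]=\{1,\dots,K\}$,
and $d_H$ is Hamming distance. A code of length $n$ with $M$ messages consists
of a randomized encoder from $[M]$ to $\{0,1\}^n$ and a (possibly randomized)
decoder from $\{0,1,\wedge\}^n$ to $[M]$, where $\wedge$ marks an erasure. Its
rate is $(\log M)/n$. A binary string is \emph{consistent} with a word over
$\{0,1,\wedge\}$ if the two agree in all unerased positions.

A channel in the class $\ce_p$ chooses each output $y_i\in\{x_i,\wedge\}$ from
the inputs $x_1,\dots,x_i$ and its own coins, and erases at most $pn$ bits in
all. It may depend on the code. The coins of the encoder, channel and decoder
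are independent.

Let $P_{avg}$ be the probability of incorrect decoding for a uniform message,
and let $P_{max}\ge P_{avg}$ be that probability for the worst message. A rate
$R$ is \emph{achievable} if, for every $R'<R$, there are codes of all large
lengths $n$ and rate at least $R'$ for which $P_{max}\to0$ uniformly over
$\ce_p$. The capacity $C_p$ is the supremum of the achievable
rates.\footnote{In~\cite{BS} it is assumed, without loss of generality, that
distinct messages never share a codeword. To impose this on our codes, whose
decoders are deterministic, condition the encoder on producing a codeword that
is decoded correctly when nothing is erased. An error bound $\beta$ becomes at
most $\beta/(1-\beta)$.}

\section{Upper Bound}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $p\in[0,1]$ and $R>(1-2p)^+$. There is a constant $\beta>0$ such that every
sufficiently long code of rate at least $R$ has $P_{avg}\ge\beta$ on some channel
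in $\ce_p$. Hence $C_p\le(1-2p)^+$.
\end{theorem}

Let $U$ be a uniform message, $\bX$ its codeword, and $\bW$ the first $\ell$ bits
of $\bX$. The channel lets $\bW$ through. It then draws a decoy $(U',\bX')$ from
the conditional distribution of $(U,\bX)$ given $\bW$. From then on it erases
every position where $\bX$ and $\bX'$ differ, for as long as its budget lasts.
This channel is in $\ce_p$, and $(U,\bX)$ and $(U',\bX')$ are i.i.d.\ given
$\bW$. The next lemma is proved in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:decoy}
$\pr(U=U')\le 2^\ell/M$ and $\ex\,d_H(\bX,\bX')\le(n-\ell)/2$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:upper}:}
Let $E$ be the event that $U\ne U'$ and $d_H(\bX,\bX')\le pn$. On $E$, the
received word shows exactly the bits on which $\bX$ and $\bX'$ agree. Exchanging
$(U,\bX)$ with $(U',\bX')$ preserves this word, the event $E$ and the joint
distribution. So on $E$ the decoder is as likely to output $U'$ as $U$, and
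$P_{avg}\ge\pr(E)/2$.

If $p>0$, choose $\rho$ with $(1-2p)^+<\rho<\min(R,1)$ and set
$\ell=\lceil\rho n\rceil$. Lemma~\ref{lem:decoy} and Markov's inequality give
\[
\pr(E)\ \ge\ 1-\frac{n-\ell}{2pn}-\frac{2^\ell}{M}
\ \ge\ \frac{\rho-(1-2p)}{2p}-o(1).
\]
If $p=0$, set $\ell=n$. Then $\bX=\bX'$, and $\pr(E)\ge1-2^n/M=1-o(1)$. \qed

\section{Lower Bound}\label{sec:lower}

Fix $p\in[0,1/2)$ and a positive integer $k$ such that $\epsilon=1/k$ satisfies
$4\epsilon<1-2p$. Let $n=km$, and divide the $n$ positions into $k$ consecutive
\emph{chunks} of length $m$. Let $M$ and $K$ be positive integers with
\begin{equation}\label{eq:params}
M\le 2^{(1-2p-4\epsilon)n},\qquad K\le 2^{\epsilon^3n/2}.
\end{equation}

\begin{definition}[Chunked code~\cite{CJL15}]
A \emph{table} specifies a string $c_j(u,s)\in\{0,1\}^m$ for each $j\in[k]$,
$u\in[M]$ and $s\in[K]$. To send $u$, the encoder draws independent uniform
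$S_1,\dots,S_k\in[K]$ and transmits $c_1(u,S_1),\dots,c_k(u,S_k)$.
\end{definition}

A message $v$ \emph{fits} a word $\by$ of $i\le k$ chunks if the first $i$ chunks
of some codeword of $v$ are consistent with $\by$. The decoder outputs the
smallest message that fits the whole received word.

\begin{theorem}\label{thm:lower}
Under~\eqref{eq:params}, some table gives $P_{max}\le4k^4/K$ on every channel in
$\ce_p$. Consequently, for every $p\in[0,1]$ the rate $(1-2p)^+$ is achievable,
and so is the rate $R_L(p)$ of~\eqref{eq:RL}.
\end{theorem}

The proof uses one fact about erasure patterns and one about tables. Both are
proved in Appendix~\ref{app:lower}, along with the following comparison.

\begin{claim}\label{clm:compare}
$R_L(p)\le(1-2p)^+$ for all $p\in[0,1]$.
\end{claim}

\subsection{Light Chunks and Forbidden Sets}

Call a received chunk \emph{light} if it has at most $(\frac12-\epsilon)m$
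erasures. Call a word over $\{0,1,\wedge\}$ \emph{rich} if it consists of fewer
than $k$ whole chunks and has at least $(1-2p-3\epsilon)n$ unerased symbols.

\begin{lemma}\label{lem:light}
Every word of length $n$ with at most $pn$ erasures has a light chunk such that
the chunks before it form a rich word.
\end{lemma}

Let $u$ be a message and let $\by$ be a word of $j-1$ chunks, where $j\in[k]$.
The \emph{forbidden set} $F(u,\by)\subseteq\{0,1\}^m$ is the union of the Hamming
balls of radius $(\frac12-\epsilon)m$ around the strings $c_j(v,s')$, over all
$s'\in[K]$ and all messages $v\ne u$ that fit $\by$. Let
\[
Z(u,\by)=\big|\{s\in[K]:\ c_j(u,s)\in F(u,\by)\}\big|.
\]

\begin{lemma}\label{lem:table}
There is a table with $Z(u,\by)\le4k^3$ for every message $u$ and every rich
word $\by$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:lower}}

Take the table of Lemma~\ref{lem:table}, and fix a message $u$ and a channel. Let
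$\bY_{<j}$ be the first $j-1$ received chunks. Let $E_j$ be the event that
$\bY_{<j}$ is rich and $c_j(u,S_j)\in F(u,\bY_{<j})$. By causality, $S_j$ is
independent of $\bY_{<j}$. Hence $\pr(E_j)\le4k^3/K$.

If the decoder errs, some $v\ne u$ fits the received word. Let $j$ be the chunk
given by Lemma~\ref{lem:light}. Then $v$ fits the rich word $\bY_{<j}$, and some
$c_j(v,s')$ differs from $c_j(u,S_j)$ only in erased positions. There are at most
$(\frac12-\epsilon)m$ of those, so $E_j$ occurs. Summing over $j$ gives
$P_{max}\le4k^4/K$, which is $2^{-\Omega(n)}$ for the largest permitted $K$.

For a general length $n$, take $6\epsilon<1-2p$. Use the code of length
$n'=k\lfloor n/k\rfloor$ for the erasure fraction $p+\epsilon$, padded with zeros
that the decoder ignores. For large $n$ we have $pn\le(p+\epsilon)n'$, and with
the largest permitted $M$ the rate tends to $1-2p-6\epsilon$. Since $\epsilon$
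can be arbitrarily small, $1-2p$ is achievable. For $p\ge1/2$ there is nothing
to prove. The statement about $R_L$ follows from Claim~\ref{clm:compare}. \qed

\subsection{Recovering the Coins}

The codes built in~\cite{BS} do more than achievability requires. They are
systematic, their decoder also finds the encoder's coins, and they withstand
\emph{two-step} channels. Such a channel first erases bits of the message part
of the codeword, knowing only the message. It then sees all the remaining bits
and spends the rest of its $pn$ erasures on them. On a systematic code, every
channel in $\ce_p$ is of this kind.

The calculation behind Lemma~\ref{lem:table} gives these extra properties as
well. The proof is in Appendix~\ref{app:coins}; Theorems~\ref{thm:upper}
and~\ref{thm:lower} do not depend on it.

\begin{prop}\label{prop:coins}
Let $0<R<R_L(p)$. There is a $\delta>0$ such that for all large $n$ some encoder
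$(u,s)\mapsto(u,c(u,s))\in\{0,1\}^n$, with $u\in\{0,1\}^{\lfloor Rn\rfloor}$ and
$s$ uniform in $[2^{\lfloor\delta n\rfloor}]$, has a decoder that recovers
$(u,s)$ with probability $1-2^{-\Omega(n)}$, for every $u$ and every two-step
channel.
\end{prop}

\appendix

\section{Proofs of Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Lemma~\ref{lem:decoy}}
Since $\pr(U=u,\bW=\bw)\le1/M$ and there are at most $2^\ell$ prefixes $\bw$,
\[
\pr(U=U')=\sum_{\bw}\sum_u\pr(U=u,\bW=\bw)\,\pr(U=u\mid\bW=\bw)\le\frac{2^\ell}{M}.
\]
The two codewords agree in their first $\ell$ positions. In each later position
their bits are i.i.d.\ given $\bW$, so they differ with probability at most
$1/2$. \qed

\section{Proofs of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:light}}
Score $+1$ for each unerased symbol and $-1$ for each erasure. The whole word
scores at least $(1-2p)n$. A chunk that is not light scores less than
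$2\epsilon m$. Since $1-2p>2\epsilon$, some chunk is light. Take the last one. It
scores at most $m=\epsilon n$, and the chunks after it score at most
$2\epsilon n$ together. So the chunks before it score at least
$(1-2p-3\epsilon)n$, and they contain at least that many unerased symbols. \qed

\subsection{Proof of Lemma~\ref{lem:table}}
Choose all strings in the table independently and uniformly. Put
$\lambda=2^{\epsilon^3n}$, so that $K^2\le\lambda$. By Hoeffding's
bound~\cite{Hoeffding}, a ball of radius $(\frac12-\epsilon)m$ covers at most a
fraction $e^{-2\epsilon^2m}\le\lambda^{-2}$ of $\{0,1\}^m$.

Fix $u$ and a rich word $\by$ of $j-1$ chunks. Let $N$ be the number of messages
$v\ne u$ that fit $\by$. Each $v$ has $K^k\le2^{\epsilon n}$ codewords, each
uniformly distributed. So $v$ fits $\by$ with probability at most
$2^{\epsilon n}2^{-(1-2p-3\epsilon)n}\le1/M$, independently of the other
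messages.

The strings of the messages $v\ne u$ determine both $N$ and $F(u,\by)$, and
$F(u,\by)$ covers at most a fraction $NK/\lambda^2\le N/(K\lambda)$ of
$\{0,1\}^m$. Given those strings, the $K$ strings $c_j(u,s)$ are still
independent and uniform. Therefore
\[
\ex\,\lambda^{Z(u,\by)}\ \le\ \ex\Big(1+\frac NK\Big)^{K}\ \le\ \ex\,e^{N}
\ \le\ \Big(1+\frac{e-1}{M}\Big)^{M}\ \le\ e^{e-1}\ <\ 6.
\]
There are at most $2^n3^n$ pairs $(u,\by)$. So for some table the sum of
$\lambda^{Z(u,\by)}$ over all of them is at most $6^{n+1}\le2^{4n}=\lambda^{4k^3}$.
For this table, every $Z(u,\by)$ is at most $4k^3$. \qed

\subsection{Proof of Claim~\ref{clm:compare}}
For $p\le p_1$, use $\log(4/3)<1/2$. For $p_1<p<1/2$, put $x=r(p)$ and
$\tau=\frac{p-x}{1-x}$. From $0\le x\le\frac{3p-1}{2}$ we get
$\tau\in[\frac13,\frac12]$. On this interval $1-H(\tau)\le\frac12-\tau$, because
$H$ is concave, $H(\frac12)=1$ and $H(\frac13)>\frac56$. The equation $G_p(x)=0$
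now gives
\[
x=(1-x)\big(1-H(\tau)\big)\le(1-x)\big(\tfrac12-\tau\big)=\tfrac12(1-2p+x),
\]
so $x\le1-2p$. For $p\ge1/2$ both sides of the claim are zero. \qed

\subsection{Proof of Proposition~\ref{prop:coins}}\label{app:coins}
Let $a=\lfloor Rn\rfloor$ and $b=n-a$. Suppose the first step erases
$q\le\min(a,pn)$ bits. For any $z\in[1,2]$,
\begin{equation}\label{eq:ball}
2^{q-b}\sum_{i\le pn-q}\binom bi\ \le\ 2^{q-b}z^{pn-q}\Big(1+\frac1z\Big)^{b}
\ \le\ \theta(R)^n,
\quad\text{where}\quad
\theta(R)=z^p\Big(\frac2z\Big)^{R}\Big(\frac{z+1}{2z}\Big)^{1-R}.
\end{equation}
If $p\le p_1$, take $z=2$, so that $\theta(R)=2^p(3/4)^{1-R}$. Otherwise take
$z=(1-\tau)/\tau$, with $\tau$ as in the preceding proof, so that
$\log\theta(r(p))=G_p(r(p))$. In both cases $\theta(R_L(p))=1$. Since $\theta$ is
strictly increasing, $\theta(R)=2^{-3\delta}$ for some $\delta>0$. Put
$\lambda=2^{\delta n}$ and $K=2^{\lfloor\delta n\rfloor}$.

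Choose the strings $c(v,s)\in\{0,1\}^b$ independently and uniformly. Fix $u$ and
a word $\by$ obtained from $u$ by $q\le pn$ erasures. Call $s$ \emph{bad} if
$d_H(c(u,s),c(v,s'))\le pn-q$ for some $(v,s')\ne(u,s)$ with $v$ consistent with
$\by$. Let $Z_<$ count the $s$ that have such a witness with $v\ne u$ or $s'<s$.
Define $Z_>$ in the same way with $s'>s$.

Reveal the strings of the other messages first, and then
$c(u,1),\dots,c(u,K)$ in order. Exactly $2^q$ messages are consistent with $\by$.
So by~\eqref{eq:ball}, whatever has been revealed, the next $s$ is counted in
$Z_<$ with probability at most $K\theta(R)^n\le\lambda^{-2}$. Hence
$\ex\,\lambda^{Z_<}\le(1+1/\lambda)^K\le e$, and by symmetry the same holds for
$Z_>$. There are at most $4^n$ pairs $(u,\by)$. Summing over them gives a choice
of $c$ for which every pair has $\lambda^{Z_<}+\lambda^{Z_>}\le2e\cdot4^n\le2^{3n}$,
and so has at most $6/\delta$ bad values of $s$.

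The decoder outputs a pair whose codeword is consistent with the received word.
It can err only if $s$ is bad for the output $\by$ of the first step. That output
is independent of $s$, so the error probability is at most $6/(\delta K)$. \qed

\end{document}
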